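\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Essential-rank-metric codes of asymptotically optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik and Neri constructed codes of degree-$d$ forms in $n$ variables with minimum essential rank greater than $r$ and redundancy at most $n\binom{r+d-2}{d-1}$. For $d\geq3$ and $r\geq2$, we show that the least possible redundancy is $\binom{r+d-1}{d}+r(n-r)$ up to a factor $4$, over every field of characteristic $0$ or $>d$. Over finite fields, we give a randomized construction of codes of relative distance $\tau$ whose rate tends to the optimal value $1-\tau^d$, and we decode them up to half the distance in deterministic polynomial time. For fixed $r$, we give a deterministic construction with redundancy $(r+1)n$ and a polynomial-time decoder. This is optimal up to a factor $1+O(r^{-1/2})$.
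\end{abstract}

\maketitle

\section{Introduction}

A rank-metric code of minimum distance $\rho$ is a linear space of matrices whose nonzero elements have rank at least $\rho$. Over a finite field, the largest dimension of such a code was found by Delsarte \cite{delsarte}, Gabidulin \cite{gabidulin} and Roth \cite{roth91}. For $\rho\leq n\leq s$, a code in $\F_q^{n\times s}$ has codimension, or \emph{redundancy}, at least $(\rho-1)s$. Gabidulin codes attain this value, and they correct errors of rank up to $\lfloor(\rho-1)/2\rfloor$ in polynomial time. Schmidt \cite{schmidt} found the largest dimension for symmetric matrices in odd characteristic, that is, for quadratic forms.

Bik and Neri \cite{BN} extended the problem to forms of degree $d$ in $n$ variables, over a field of characteristic $0$ or $>d$. The role of the rank is taken by the \emph{essential rank} $\ess(f)$, the least number of linear forms in which $f$ is a polynomial. Write $r=\rho-1$. Given a cyclic extension of degree $n$, they construct efficiently decodable codes of minimum distance at least $\rho$ and redundancy at most
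\begin{equation}\label{eq:BN}
n\binom{r+d-2}{d-1};
\end{equation}
see \cite[Theorem 3.1 and Proposition 3.7]{BN}. In the other direction, their Singleton-like bound \cite[Proposition 2.9]{BN} says that the redundancy is at least $\binom{r+d-1}{d}$. These bounds are far apart. For $\rho\sim\tau n$ they correspond to the rates $1-d\tau^{d-1}$ and $1-\tau^d$, and for fixed $\rho$ only the first one grows with $n$. We know of no later general improvement of either bound for $d\geq3$. There is related work on codes for the tensor rank \cite{roth96,FS,BCF}, but the tensor rank of a form can be much larger than its essential rank.
\medskip

In this paper we determine the order of the optimal redundancy for $d\geq3$ and construct codes that reach it. The relevant quantity is
\[
D=\binom{r+d-1}{d}+r(n-r).
\]
For fixed $d$, it is $O(r^d+rn)$, whereas \eqref{eq:BN} has order $nr^{d-1}$. We prove the following.
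\begin{enumerate}
\item For $\rho\geq3$, the least redundancy lies between $D/4$ and $D$. For fixed $d$ and $r\to\infty$, it is asymptotic to $D$ whenever $r^{d-1}/n$ tends to $0$ or to $\infty$; see Theorem~\ref{thm:bounds} and Corollary~\ref{cor:asymp}. The lower bound answers \cite[Question 5.10]{BN}, which asks whether the Singleton-like bound can be improved.
\item Over a finite field, a Gabidulin code and a random linear map give a code of redundancy $D+O(r)$; see Theorem~\ref{thm:distance}. With redundancy $\binom{r+d-1}{d}+O(r^2n)$, all errors up to half the distance can be corrected in polynomial time; see Theorem~\ref{thm:decode}.
\item For every $d\geq3$ and $\rho\sim\tau n$, these codes reach the optimal asymptotic rate $1-\tau^d$ and can be decoded up to half the distance in polynomial time; see Theorem~\ref{thm:main}. This is our main result. The hardest case is $d=3$.
\item For fixed $\rho$, a deterministic construction replaces \eqref{eq:BN} by $\rho n$ and keeps polynomial-time decoding; see Theorem~\ref{thm:fixed}.
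\end{enumerate}
Unlike the codes of Bik and Neri, those in (2) and (3) depend on a random choice. We do not derandomize it, and over finite fields we find the exact optimum only in special cases.

Several of our tools are classical. The bounds in (1) come from the Gilbert--Varshamov and code-anticode arguments. Finding the column space of a flattening from a random compression is a standard device in numerical tensor approximation \cite{tucker}. Our decoder for cubics uses linearization, as in \cite{XL,JLV}, and its analysis is modelled on Green's hyperplane restriction theorem \cite{green}. The additional difficulty here is that one random choice has to work for all errors at once.

\subsection*{Outline}
Section~\ref{sec:bounds} contains the bounds on the redundancy. We define our codes in Section~\ref{sec:construction} and decode them in Section~\ref{sec:decoding}. Section~\ref{sec:fixed} treats fixed minimum distance. Section~\ref{sec:exact} gives some exact values and the questions that remain.

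\section{Bounds for essential-rank-metric codes}\label{sec:bounds}

Throughout the paper, $d\geq3$ and $2\leq\rho\leq n$ are integers, and $\F$ is a field of characteristic $0$ or $>d$. In particular, $q\geq5$ when $\F=\F_q$. We put
\[
r=\rho-1,\qquad t=\lfloor r/2\rfloor,\qquad N_d(e)=\binom{e+d-1}{d},\qquad D_d(e)=N_d(e)+e(n-e),
\]
and we abbreviate $N=N_d(r)$ and $D=D_d(r)$.

Let $S_{n,d}=\F[x_1,\ldots,x_n]_d$, and identify $V=S_{n,1}$ with $\F^n$. For a subspace $U\subseteq V$, let $S^dU\subseteq S_{n,d}$ be the space of degree-$d$ forms in the elements of $U$. For $v\in\F^n$, write $\partial_v=\sum_i v_i\partial_i$, and let $\partial f=\langle\partial_1f,\ldots,\partial_nf\rangle$.

By the assumption on the characteristic, $x_i$ is absent from $f$ exactly when $\partial_if=0$. Changing coordinates, we see that $f\in S^dU$ if and only if $\partial_vf=0$ for all $v\in U^\perp$. So there is a smallest such $U$, the \textbf{space of essential variables} $V_{\ess}(f)$, and
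\begin{equation}\label{eq:carlini}
V_{\ess}(f)=\{v\in\F^n\mid\partial_vf=0\}^\perp,\qquad \ess(f)=\dim V_{\ess}(f)=\dim\partial f.
\end{equation}
This description is due to Carlini \cite{carlini}.

\begin{definition}
A \textbf{code} is a subspace $\C\subseteq S_{n,d}$. Its \textbf{redundancy} is its codimension and its \textbf{rate} is $\dim\C/\dim S_{n,d}$. It has \textbf{minimum distance} at least $\rho$ if $\ess(f)\geq\rho$ for all nonzero $f\in\C$. We denote the least redundancy of such a code by $c_\F(n,d,\rho)$.
\end{definition}

\begin{theorem}\label{thm:bounds}
We have
\[
\max\left\{N,\ \lfloor r/2\rfloor(n-r),\ (r-\sqrt{2r})(n-r)\right\}\leq c_\F(n,d,\rho)\leq N+r(n-r)=D.
\]
If $\F$ is algebraically closed, then $c_\F(n,d,\rho)=D$.
\end{theorem}

The proof rests on two lemmas. The first one measures the set of forms of small essential rank.

\begin{lemma}\label{lem:ball}
Let $2\leq\delta\leq d$ and $1\leq e\leq n$. Let $X\subseteq\mathbb{P}(S_{n,\delta})$ be the set of points of essential rank at most $e$.
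\begin{enumerate}
\item If $\F=\F_q$, then $|X|<q^{D_\delta(e)}$.
\item If $\F$ is algebraically closed, then $X$ is a projective variety of dimension $D_\delta(e)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ is the union of the spaces $\mathbb{P}(S^\delta U)$ with $\dim U=e$. Over $\F_q$, the number of such $U$ is at most $q^{e(n-e)}\prod_{i\geq1}(1-q^{-i})^{-1}\leq2q^{e(n-e)}$. Each contributes fewer than $q^{N_\delta(e)}/(q-1)$ points, which gives (1).

In case (2), $X$ is the image of a projective bundle over the Grassmannian, of total dimension $D_\delta(e)-1$. The map is injective over the open set where the essential rank equals $e$. This set is nonempty because it contains $x_1^\delta+\cdots+x_e^\delta$.
\end{proof}

The second lemma provides large linear spaces of forms of small essential rank. The case $a=r$ is the Singleton-like bound of \cite{BN}.

\begin{lemma}\label{lem:anticode}
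If $1\leq a\leq r$ and $r-a\leq N_{d-1}(a)$, then
\[
c_\F(n,d,\rho)\geq N_d(a)+(r-a)(n-a).
\]
\end{lemma}
\begin{proof}
Choose distinct monomials $m_1,\ldots,m_{r-a}$ of degree $d-1$ in $x_1,\ldots,x_a$. The forms
\[
g(x_1,\ldots,x_a)+\sum_{i=1}^{r-a}m_i\ell_i,\qquad g\in S_{a,d},\quad \ell_i\in\langle x_{a+1},\ldots,x_n\rangle,
\]
make up a linear space of the stated dimension. Each of them is a polynomial in the $r$ linear forms $x_1,\ldots,x_a,\ell_1,\ldots,\ell_{r-a}$. So this space meets a code of minimum distance at least $\rho$ only in $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For the lower bounds, apply Lemma~\ref{lem:anticode} with $a=r$, $a=\lceil r/2\rceil$ and $a=\lfloor\sqrt{2r}\rfloor$. The hypothesis is clear for the first two values. For the third, we have $a\leq r$ and $2r\leq a^2+2a$, so $r-a\leq a^2/2\leq N_2(a)\leq N_{d-1}(a)$.

For the upper bound, we need $D$ linear functionals with no common zero on the set $X$ of Lemma~\ref{lem:ball}, for $(\delta,e)=(d,r)$. Over $\F_q$, random functionals have $|X|q^{-D}<1$ common zeros on average. Over an algebraically closed field, the suitable $D$-tuples form a nonempty Zariski-open set, while fewer than $D$ functionals always have a common zero on $X$. If $\F$ is any infinite field, the open set obtained over $\overline{\F}$ has an $\F$-rational point.
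\end{proof}

Since $r\leq3\lfloor r/2\rfloor$ for $r\geq2$, we obtain the following.

\begin{corollary}\label{cor:asymp}
For $\rho\geq3$, we have $D/4\leq c_\F(n,d,\rho)\leq D$. As $r\to\infty$, we have $c_\F(n,d,\rho)\geq(1/2-o(1))D$. If in addition $N/(r(n-r))$ tends to $0$ or to $\infty$, then $c_\F(n,d,\rho)\sim D$.
\end{corollary}

\section{Construction of codes with small redundancy}\label{sec:construction}

The codes in the proof of Theorem~\ref{thm:bounds} come with no efficient decoder. We now obtain almost the same redundancy from a Gabidulin code. From here on, $\F=\F_q$ unless stated otherwise.

Let $s\geq n$, and let $\G\subseteq\F^{n\times s}$ be a Gabidulin code of minimum rank distance $\rho$ and codimension $rs$. For a linear map $\Phi\colon S_{n,d-1}\to\F^s$ and $f\in S_{n,d}$, let $M_\Phi(f)\in\F^{n\times s}$ be the matrix with rows $\Phi(\partial_1f),\ldots,\Phi(\partial_nf)$. Let $V_\Phi(f)\subseteq V$ be its column space. We define
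\[
\C_\rho(\Phi):=\{f\in S_{n,d}\mid M_\Phi(f)\in\G\}.
\]
All probabilities below refer to a uniformly random linear map $\Phi$.

\subsection{Minimum distance}

\begin{theorem}\label{thm:distance}
Let $\lambda\geq1$ be an integer and $s\geq D/r+\lambda$. Then $s\geq n$, and $\C_\rho(\Phi)$ has minimum distance at least $\rho$ with probability at least $1-2q^{-\lambda}$.
\end{theorem}

We first record how much of $V_{\ess}(f)$ is visible in $M_\Phi(f)$.

\begin{lemma}\label{lem:column}
The space $V_\Phi(f)$ is contained in $V_{\ess}(f)$, with codimension $\dim(\partial f\cap\ker\Phi)$.
\end{lemma}
\begin{proof}
We have $vM_\Phi(f)=\Phi(\partial_vf)$ for $v\in\F^n$, so $V_\Phi(f)=\{v\mid\partial_vf\in\ker\Phi\}^\perp$. Now compare with \eqref{eq:carlini}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
For $e\geq1$, we have $D_d(e)/e=n-e+\frac1d\binom{e+d-1}{d-1}$. Hence
\[
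\frac{D_d(e+1)}{e+1}-\frac{D_d(e)}{e}=\frac1d\binom{e+d-1}{d-2}-1\geq\frac{d-1}{2}-1\geq0.
\]
It follows that $es\geq D_d(e)+\lambda e$ for $1\leq e\leq r$. The case $e=1$ gives $s\geq n$.

Suppose that $f\in\C_\rho(\Phi)$ has essential rank $e$ with $1\leq e\leq r$. By Lemma~\ref{lem:column}, the matrix $M_\Phi(f)\in\G$ has rank at most $r$, so it is zero. Thus $\Phi$ vanishes on the $e$-dimensional space $\partial f$. For a given $f$, this has probability $q^{-es}$. By Lemma~\ref{lem:ball}, the probability that such an $f$ exists is at most
\[
\sum_{e=1}^rq^{D_d(e)-es}\leq\sum_{e\geq1}q^{-\lambda e}\leq2q^{-\lambda}.\qedhere
\]
\end{proof}

\subsection{Dimension}

The redundancy of $\C_\rho(\Phi)$ is at most $rs$. We use two values of $s$, namely
\[
s_1=\lceil D/r\rceil+\lambda\qquad\text{and}\qquad s_2=\max\{s_1,\ D_{d-1}(t)+\lambda\}.
\]
The first is enough for the minimum distance, and the second will make decoding easy.

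\begin{proposition}\label{prop:dim}
We have $rs_1<D+(\lambda+1)r$. If $r\geq2$, then $rs_2<N+\frac12r^2n+(\lambda+1)r$.
\end{proposition}
\begin{proof}
The first bound is clear. For the second, both $r(n-r)$ and $rt(n-t)$ are at most $r^2n/2$, so it suffices to show that $rN_{d-1}(t)\leq N$. As $r\geq2t\geq2$, we have
\[
\frac{N}{rN_{d-1}(t)}=\frac1d\prod_{i=1}^{d-1}\frac{r+i}{t+i-1}\geq\frac1d\prod_{i=1}^{d-1}\frac{i+1}{i}=1.\qedhere
\]
\end{proof}

\begin{example}
Let $(n,d,\rho)=(100,4,21)$ and $\lambda=5$. The bound \eqref{eq:BN} equals $154000$, whereas $rs_1=10560$ and $rs_2=22500$. No code has redundancy below $N=8855$.
\end{example}

\section{Decoding algorithms}\label{sec:decoding}

The aim of this section is to prove our main theorem.

\begin{theorem}\label{thm:main}
Fix $d\geq3$, a finite field $\F_q$ of characteristic $>d$ and $0<\tau<1$. Let $\rho=\lceil\tau n\rceil$ and $\lambda=n$. Take $s=s_1$ if $d=3$ and $s=s_2$ if $d\geq4$. With probability $1-O(q^{-n})$, the code $\C_\rho(\Phi)$ has the following properties.
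\begin{enumerate}
\item Its minimum distance is at least $\rho$.
\item Its rate is $1-\tau^d+O(1/n)$.
\item A deterministic algorithm corrects every error of essential rank at most $\lfloor(\rho-1)/2\rfloor$ in time polynomial in $n$.
\end{enumerate}
Every code of minimum distance at least $\rho$ has rate at most $1-\tau^d+O(1/n)$.
\end{theorem}

Assume that $\C_\rho(\Phi)$ has minimum distance at least $\rho\geq3$, and that we receive $F=f+g$ with $f\in\C_\rho(\Phi)$ and $\ess(g)\leq t$. The matrix $M_\Phi(g)$ has rank at most $t$. So decoding $M_\Phi(F)$ in $\G$ yields $M_\Phi(g)$, and hence $V_\Phi(g)$.

We can also \textbf{test} a subspace $U\subseteq V$ of dimension at most $t$, by solving the linear system
\begin{equation}\label{eq:test}
g'\in S^dU,\qquad F-g'\in\C_\rho(\Phi).
\end{equation}
Any solution equals $g$, because $g-g'$ is a codeword of essential rank at most $2t<\rho$. If $U=V_{\ess}(g)$, then a solution exists. It is therefore enough to produce a short list of subspaces that contains $V_{\ess}(g)$.

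\subsection{Recovering the essential variables directly}

\begin{theorem}\label{thm:decode}
Let $\rho\geq3$ and $s=s_2$. Then $\C_\rho(\Phi)$ has redundancy less than $N+\frac12r^2n+(\lambda+1)r$. With probability at least $1-3q^{-\lambda}$, it has minimum distance at least $\rho$, and every error $g$ with $\ess(g)\leq t$ is found by one decoding in $\G$ followed by the test of $V_\Phi(g)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ball}, the probability that $\ker\Phi$ contains a nonzero form of essential rank at most $t$ is at most $q^{D_{d-1}(t)-s}\leq q^{-\lambda}$. Suppose that it contains none. Since $\partial g\subseteq S^{d-1}V_{\ess}(g)$, Lemma~\ref{lem:column} gives $V_\Phi(g)=V_{\ess}(g)$ for every such error $g$. The other claims follow from Theorem~\ref{thm:distance} and Proposition~\ref{prop:dim}.
\end{proof}

This algorithm uses a number of field operations polynomial in $\dim S_{n,d}$ and $s$.

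\begin{remark}\label{rem:average}
For $s=s_1$, the same algorithm still handles a typical error. Indeed, for any fixed $g$ with $\ess(g)\leq t$, the probability that $\partial g\cap\ker\Phi\neq0$ is at most $q^{t-s}\leq q^{-n/2}$.
\end{remark}

\begin{remark}
Let $\F$ be an infinite field with a cyclic extension of degree $n$, as in \cite{BN}. Round $s$ up to a multiple of $n$, and let $\G$ consist of the matrices whose $s/n$ square blocks all lie in a Gabidulin code. This adds less than $rn$ to the redundancy. Theorems~\ref{thm:distance} and~\ref{thm:decode} then hold for all $\Phi$ in a nonempty Zariski-open set. In both proofs, the number of conditions that a form imposes on $\Phi$ exceeds the dimension, given by Lemma~\ref{lem:ball}(2), of the family in which the form varies.
\end{remark}

\subsection{The case of cubic forms}

For $d=3$, the term $r^2n$ is too large for Theorem~\ref{thm:main}, so we have to work with $s=s_1$. Then $V_\Phi(g)$ may be smaller than $V_{\ess}(g)$. We show that only boundedly many variables are missing, and we find them by linearization.

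In this subsection $d=3$, the parameters are those of Theorem~\ref{thm:main}, and $n$ is large. Constants may depend on $q$ and $\tau$. Put $m=\lceil t^2/6\rceil$. Since $s\geq N/r\geq(2t+1)(2t+2)/6$, we have
\begin{equation}\label{eq:slack}
s-\binom{t+1}{2}\geq m.
\end{equation}
As $t\sim\tau n/2$, we can fix a constant integer $k$ with $km\geq tn$. Note that $V$ has at most $q^{tn}$ subspaces of dimension at most $t$.

\begin{lemma}\label{lem:few}
With probability at least $1-q^{-m}$, we have $\dim(S^2U\cap\ker\Phi)\leq k$ for all $U\subseteq V$ with $\dim U\leq t$.
\end{lemma}
\begin{proof}
There are at most $q^{tn+(k+1)\binom{t+1}{2}}$ choices of $U$ together with $k+1$ independent elements of $S^2U$. These elements lie in $\ker\Phi$ with probability $q^{-(k+1)s}$. By \eqref{eq:slack}, the total is at most $q^{tn-(k+1)m}\leq q^{-m}$.
\end{proof}

The next two lemmas control the linearization. Let $W$ be a finite-dimensional $\F_q$-space with a fixed basis, let $R$ be a graded quotient of $\Sym(W)$, and let $j\geq2$. Suppose that $h=\dim R_j$ is positive. For $\phi\in W$, let $\mu(\phi)$ be the rank of the multiplication map $\phi\colon R_{j-1}\to R_j$. Thus passing to $R/(\phi)$ lowers $h$ by $\mu(\phi)$. The first lemma is a weak form of Green's theorem that holds over small fields. Its proof starts with an argument of Flanders \cite{flanders}.

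\begin{lemma}\label{lem:green}
There is a $\phi\in W$ with $\mu(\phi)\geq\frac14h^{1-1/j}$.
\end{lemma}
\begin{proof}
First extend scalars to $\overline{\F}_q$. Let $\theta\geq1$ be the maximum of $\mu$, attained at $\phi$, and let $Z\subseteq R_{j-1}$ be the kernel of $\phi$. For every linear form $\psi$ we have $\psi Z\subseteq\phi R_{j-1}$, since otherwise $\phi+z\psi$ would have rank greater than $\theta$ for a general scalar $z$. So $R'=R/(Z)$ satisfies $\dim R'_{j-1}=\theta$ and $\dim R'_j\geq h-\theta$.

Fix a monomial order, and write the standard monomials of $R'$ of degree $j$ as nondecreasing $j$-tuples of indices. Deleting any entry gives a standard monomial of degree $j-1$. The Loomis--Whitney inequality \cite{LW} therefore gives $(\dim R'_j)^{j-1}\leq\theta^j$. Hence $h\leq2\theta^{j/(j-1)}$, and so $\theta\geq\frac12h^{1-1/j}$.

Now return to $\F_q$. Some $\theta\times\theta$ minor of the multiplication map is a nonzero polynomial of degree $\theta$ on $W$. It vanishes at each $\phi\in W$ with multiplicity at least $\theta-\mu(\phi)$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the average multiplicity of a nonzero polynomial of degree $\theta$ over the $\F_q$-points is at most $\theta/q$. So some $\phi\in W$ has $\mu(\phi)\geq\theta/2$.
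\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $K\geq1$ be an integer and $\gamma=1/(24q^K)$. At least one of the following holds.
\begin{enumerate}
\item[(a)] The quotient $R'$ of $R$ by some set of at most $K$ basis vectors has $\dim R'_j\leq h/2$.
\item[(b)] A uniformly random $\phi\in W$ satisfies $\mu(\phi)\geq\gamma h^{1-1/j}$ with probability at least $1-q^{-K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $B=\{\phi\in W\mid\mu(\phi)<\gamma h^{1-1/j}\}$ is closed under scalar multiplication. Suppose that (b) fails, so that $|B|>q^{-K}|W|$.

Write $\phi\in\langle B\rangle$ as a shortest sum $b_1+\cdots+b_l$ of elements of $B$. The translates $b_1+\cdots+b_{3i}+B$ with $0\leq3i\leq l$ are pairwise disjoint, since otherwise three or more summands could be replaced by two. Hence $l<3q^K$. As $\mu$ is subadditive, we get $\mu(\phi)<\frac18h^{1-1/j}$ for all $\phi\in\langle B\rangle$.

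The space $\langle B\rangle$ has codimension less than $K$. Choose basis vectors that span a complement, and let $R'$ be the quotient of $R$ by them. Every element of $R'_1$ is the image of an element of $\langle B\rangle$. So it maps $R'_{j-1}$ to $R'_j$ with rank less than $\frac18h^{1-1/j}$. By Lemma~\ref{lem:green}, this forces $\dim R'_j\leq h/2$.
\end{proof}

We take $K=2k+4$ and the corresponding $\gamma$. Since $\gamma$ does not depend on $j$ and $m$ has order $n^2$, we can fix a constant $j\geq2$ with
\begin{equation}\label{eq:j}
\frac{36k^2n^2}{\gamma j}\leq\frac m2.
\end{equation}

Let $U'\subseteq V$ have dimension at most $t$. Put $Y=S_{n,2}/S^2U'$ and $W=Y^*$, and choose a basis of $W$ by a fixed rule. Let $I\subseteq\Sym(W)$ be the homogeneous ideal of all $p$ such that $p(a_1b_1+\cdots+a_kb_k)$ is the zero polynomial in the coordinates of $a_1,b_1,\ldots,a_k,b_k\in V$. This substitution embeds $\Sym^j(W)/I_j$ in the space of polynomials of bidegree $(j,j)$ in two sets of $kn$ variables. So $I_j$ can be computed in polynomial time, and
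\begin{equation}\label{eq:h0}
h_0:=\dim\left(\Sym^j(W)/I_j\right)\leq\binom{kn+j-1}{j}^2\leq\left(\frac{6kn}{j}\right)^{2j}.
\end{equation}
By \eqref{eq:slack}, there are independent vectors $c_1,\ldots,c_m\in\F^s$ orthogonal to $\Phi(S^2U')$. Choose them by a fixed rule from the restriction of $\Phi$ to $S^2U'$. The functionals $\phi_i=\langle c_i,\Phi(\cdot)\rangle$ then lie in $W$.

\begin{proposition}\label{prop:linearize}
With probability at least $1-q^{-m}$, the following holds for every $U'$ of dimension at most $t$. In deterministic polynomial time, we can extend $\phi_1,\ldots,\phi_m$ by $O(\log n)$ elements $\phi_{m+1},\ldots,\phi_{m'}$ of $W$ so that
\begin{equation}\label{eq:span}
\Sym^j(W)=I_j+\sum_{i=1}^{m'}\phi_i\Sym^{j-1}(W).
\end{equation}
\end{proposition}
\begin{proof}
Start with $R=\Sym(W)/I$, and repeat the following step while $R_j\neq0$. If (a) of Lemma~\ref{lem:dichotomy} holds, divide $R$ by the first such set of basis vectors. Otherwise, divide $R$ by the next unused element of $\phi_1,\ldots,\phi_m$, and declare failure if there is none.

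This takes polynomial time, because $j$ and $K$ are constant. There are at most $1+\log_2h_0=O(\log n)$ steps of the first kind. If the procedure does not fail, the basis vectors used in these steps give \eqref{eq:span}.

We bound the probability of failure for a fixed $U'$. Condition on the restriction of $\Phi$ to $S^2U'$. The restriction of $\Phi$ to a complement is still uniform, so $\phi_1,\ldots,\phi_m$ are independent and uniform in $W$. Call a step of the second kind \emph{good} if it lowers $h=\dim R_j$ by at least $\gamma h^{1-1/j}$. The ring to which $\phi_i$ is applied depends only on $\phi_1,\ldots,\phi_{i-1}$, and it satisfies (b). So, given the past, this step is good with probability at least $1-q^{-K}$.

By concavity, a good step lowers $h^{1/j}$ by at least $\gamma/j$. By \eqref{eq:h0} and \eqref{eq:j}, the number of good steps is thus at most $jh_0^{1/j}/\gamma\leq m/2$. Failure therefore requires that at least $m/2$ of the $m$ steps of the second kind are not good. This has probability at most $2^mq^{-Km/2}$. Summing over $U'$ gives at most $q^{tn}2^mq^{-(k+2)m}\leq q^{-m}$.
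\end{proof}

\begin{proposition}\label{prop:cubic}
Suppose that $\Phi$ satisfies the conclusions of Theorem~\ref{thm:distance}, Lemma~\ref{lem:few} and Proposition~\ref{prop:linearize}. Then every error $g$ with $\ess(g)\leq t$ can be recovered in deterministic polynomial time.
\end{proposition}
\begin{proof}
We know $M_\Phi(g)$ and $U'=V_\Phi(g)$. By Lemmas~\ref{lem:column} and~\ref{lem:few}, the space $U'$ has codimension at most $k$ in $U=V_{\ess}(g)$. Apply Proposition~\ref{prop:linearize} to $U'$. We first compute a list of polynomially many elements of $Y$ that contains the classes of $\partial_1g,\ldots,\partial_ng$.

Let $y$ be one of these classes. If $a_1,\ldots,a_k$ span $U$ modulo $U'$, then $S^2U=S^2U'+\sum_ia_iU$. So every element of $I$ vanishes at $y$. For $i\leq m$, the value $\beta_i=\phi_i(y)$ can be read from $M_\Phi(g)$. For the remaining values $\beta_i$, we try all $q^{O(\log n)}=n^{O(1)}$ possibilities.

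Given these values, define a linear map $\pi\colon\Sym^{\leq j}(W)\to\Sym^{<j}(W)$ as follows. It is the identity in degrees below $j$. For a monomial $p$ of degree $j$, use \eqref{eq:span} to write $p=p_0+\sum_i\phi_ip_i$ with $p_0\in I_j$, and set $\pi(p)=\sum_i\beta_ip_i$. For each basis vector $w$ of $W$, let $A_w$ be the endomorphism $p\mapsto\pi(wp)$ of $\Sym^{<j}(W)$. If the $\beta_i$ are correct, then $\pi(p)(y)=p(y)$ for all $p$, and so
\[
(A_wp)(y)=w(y)\,p(y).
\]
Thus evaluation at $y$ is a nonzero common eigenvector of the transposes $A_w^\top$, and its eigenvalues are the coordinates of $y$.

We list all tuples of common eigenvalues in $\F_q$ by treating one $w$ at a time. We begin with the whole dual space, intersect each current subspace with the eigenspaces of $A_w^\top$, and keep the nonzero intersections. At every stage the sum of the current subspaces is direct, so there are at most $\dim\Sym^{<j}(W)=n^{O(1)}$ of them. This gives the desired list.

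For $y$ in the list, choose a representative $Q\in S_{n,2}$ and put $U_y=U'+V_{\ess}(Q)$. This is the smallest subspace containing $U'$ with $Q\in S^2U_y$, so it does not depend on $Q$. We have $\partial_vg=0$ if and only if $\partial_v\partial_ig=0$ for all $i$. By \eqref{eq:carlini}, this means that $U=\sum_iV_{\ess}(\partial_ig)$. Since $\dim U/U'\leq k$, it follows that $U=U_{y_1}+\cdots+U_{y_k}$ for some $y_1,\ldots,y_k$ in the list. We form all such sums and apply the test \eqref{eq:test} to those of dimension at most $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $N/\dim S_{n,d}=\tau^d+O(1/n)$, so the last assertion follows from Theorem~\ref{thm:bounds}. By Proposition~\ref{prop:dim}, the redundancy of $\C_\rho(\Phi)$ is at most $N+O(n^2)$ if $d=3$, and at most $N+O(n^3)$ if $d\geq4$. In both cases it is at most $N+O(n^{d-1})$, so (1) implies (2).

For $d\geq4$, properties (1) and (3) follow from Theorem~\ref{thm:decode}. For $d=3$, they follow from Theorem~\ref{thm:distance} and Proposition~\ref{prop:cubic}, whose hypotheses fail with probability at most $2q^{-n}+2q^{-m}$.
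\end{proof}

\begin{remark}
For $d=3$, the exponent in the running time depends on $q$ and $\tau$ and is far too large for practical use. For $d\geq4$, the cost is that of one Gabidulin decoding and one linear system.
\end{remark}

\section{A deterministic construction for fixed minimum distance}\label{sec:fixed}

For fixed $\rho$, we enlarge the codes of Bik and Neri by keeping only $\rho$ linear combinations of their parity checks over $\F_{q^n}$.

\begin{theorem}\label{thm:fixed}
Fix $q$, $d$ and $\rho\geq3$. For all sufficiently large $n$, one can construct in deterministic polynomial time a code in $S_{n,d}$ of minimum distance at least $\rho$ and redundancy at most $\rho n$. Every error of essential rank at most $t$ can be corrected in deterministic polynomial time.
\end{theorem}

By Theorem~\ref{thm:bounds}, the coefficient $\rho$ of $n$ cannot be replaced by a number smaller than $r-\sqrt{2r}$.

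Let $\LL=\F_{q^n}$, let $\sigma$ generate $\Gal(\LL/\F_q)$, and let $\alpha\in\LL^n$ be an $\F_q$-basis of $\LL$. For $f\in S_{n,d}$, put
\[
\hat f=f\left(z_0\alpha+z_1\sigma(\alpha)+\cdots+z_{r-1}\sigma^{r-1}(\alpha)\right)\in\LL[z_0,\ldots,z_{r-1}]_d\cong\LL^N.
\]
By Taylor's formula and \cite[Lemma 3.6]{BN}, the code of Bik and Neri is $\{f\mid\hat f=0\}$. It has minimum distance at least $\rho$, and it corrects errors of essential rank at most $t$ in polynomial time \cite[Theorem 3.1 and Algorithm 1]{BN}. Our code will be $\{f\mid\Lambda\hat f=0\}$ for a suitable $\Lambda\in\LL^{\rho\times N}$. The next lemma reduces the choice of $\Lambda$ to a condition that does not depend on $n$.

Let $G\in\overline{\F}_q[z_0,\ldots,z_{N+r-2}]_d$ and $0\leq i<N$. The \textbf{window} $G_i\in\overline{\F}_q^{\,N}$ is obtained by setting all variables other than $z_i,\ldots,z_{i+r-1}$ to zero and renaming these as $z_0,\ldots,z_{r-1}$. A tuple $(\Lambda_0,\ldots,\Lambda_{N-1})$ of $\rho\times N$ matrices over $\overline{\F}_q$ is \textbf{separating} if every $G$ with $\ess(G)\leq r$ and $\Lambda_iG_i=0$ for all $i$ has a zero window.

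\begin{lemma}\label{lem:separating}
There is a nonzero polynomial $P$ over $\F_q$, depending only on $q$, $d$ and $\rho$, such that every tuple with $P(\Lambda_0,\ldots,\Lambda_{N-1})\neq0$ is separating.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ball}(2) for $N+r-1$ variables, the forms $G$ with $\ess(G)\leq r$ make up a variety of dimension $N+r(N-1)<\rho N$. If $G$ has no zero window, the equations $\Lambda_iG_i=0$ are $\rho N$ independent linear conditions on the tuple. So the tuples that are not separating lie in a hypersurface. Let $P$ be the product of the Galois conjugates of an equation of this hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
As $q$ is fixed, $\LL$ can be constructed in deterministic polynomial time \cite{shoup}. Let $a$ be the least prime greater than $\deg P$ that does not divide $n$. The product of the primes strictly between $\deg P$ and $a$ divides $n$, so $a=O(\log n)$ by Chebyshev's estimate. We take the generator $\sigma(x)=x^{q^a}$.

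Consider $P(\Lambda,\sigma(\Lambda),\ldots,\sigma^{N-1}(\Lambda))$ as a polynomial in the $\rho N$ entries of $\Lambda$. Since $\deg P<q^a$, distinct monomials of $P$ remain distinct. So this polynomial is nonzero, and its degree in each variable is less than $q^{aN}=n^{O(1)}$. For large $n$, we can choose a subset $E\subseteq\LL$ of size $q^{aN}$. The polynomial does not vanish on all of $E^{\rho\times N}$, and exhaustive search finds a point $\Lambda$ where it is nonzero in polynomial time. Then the tuple $(\sigma^i(\Lambda))_i$ is separating, and
\[
\C=\{f\in S_{n,d}\mid\Lambda\hat f=0\}
\]
has redundancy at most $\rho n$.

For $f\in S_{n,d}$, let $G^f=f\left(\sum_{i=0}^{N+r-2}z_i\sigma^i(\alpha)\right)$. Then $\ess(G^f)\leq\ess(f)$. As $f$ has coefficients in $\F_q$, the windows of $G^f$ are $G^f_i=\sigma^i(\hat f)$. If $f\in\C$ and $\ess(f)\leq r$, then $\sigma^i(\Lambda)G^f_i=0$ for all $i$, so some window is zero. Hence $\hat f=0$, and $f=0$ by the theorem of Bik and Neri. This proves the bound on the minimum distance.

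Now suppose that we receive $F=f+g$ with $f\in\C$ and $\ess(g)\leq t$. Compute $b=\Lambda\hat F=\Lambda\hat g$, and consider the system
\[
G=p(\ell_1,\ldots,\ell_t),\qquad\sigma^i(\Lambda)G_i=\sigma^i(b)\quad(0\leq i<N).
\]
Its unknowns are the coefficients of a degree-$d$ form $p$ and of linear forms $\ell_1,\ldots,\ell_t$ in $z_0,\ldots,z_{N+r-2}$. It has the solution $G^g$, and its size and degree do not depend on $n$. Elimination therefore finds some solution $G$, over an extension of $\LL$ of bounded degree, with a bounded number of field operations and univariate factorizations. These take deterministic polynomial time in fixed characteristic \cite{berlekamp}.

The form $G-G^g$ has essential rank at most $2t\leq r$, and its $i$th window is annihilated by $\sigma^i(\Lambda)$ for every $i$. So $G_i=\sigma^i(\hat g)$ for some $i$. For each $i$ with $G_i\in\LL^N$, we try to solve the $\F_q$-linear system $\hat u=\sigma^{-i}(G_i)$ for $u\in S_{n,d}$, and we run the decoder of Bik and Neri on $u$. For the right index, $u-g$ lies in their code, so the error found is $g$. We recognize it as the only form $g'$ with $\ess(g')\leq t$ and $F-g'\in\C$.
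\end{proof}

\section{Exact values and open questions}\label{sec:exact}

Over finite fields, the optimum can be smaller than $D$. We illustrate this at the ends of the range of $\rho$. The third part below is a direct consequence of a theorem of Asgarli, Ghioca and Reichstein.

\begin{proposition}
Let $\F=\F_q$.
\begin{enumerate}
\item We have $c_\F(n,d,2)=\lceil n/d\rceil$.
\item Let $n\geq3$, and let $m$ be the least integer $\geq\max\{n,d+1\}$ with no prime factor $\leq d$. Then $\max\{n,d+1\}\leq c_\F(n,d,3)\leq m$.
\item We have $c_\F(n,d,n)=\binom{n+d-2}{d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Sending a functional $\chi$ on $S_{n,d}$ to the form $v\mapsto\chi((\sum_iv_ix_i)^d)$ is a bijection onto the forms of degree $d$ in $v$. So we need the least number $c$ of such forms without a common nontrivial zero. The Chevalley--Warning theorem gives $cd\geq n$. Conversely, split the variables into $\lceil n/d\rceil$ blocks of size at most $d$, and on each block use a restriction of the norm form of $\F_{q^d}/\F_q$.

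(2) The lower bound is Lemma~\ref{lem:anticode} with $a=1$ and $a=2$. For the upper bound, choose $\alpha\in\F_{q^m}^n$ with $\F_q$-independent entries, and take the code $\{f\mid f(\alpha)=0\}$. Suppose that it contains a nonzero form $g(\ell_1,\ell_2)$, with $\ell_1,\ell_2$ independent. Then $\ell_1(\alpha)/\ell_2(\alpha)$ has degree between $2$ and $d$ over $\F_q$. This is impossible, because the degree divides $m$.

(3) Let $m=\binom{n+d-2}{d-1}$. As $q>2$, there is an $\alpha\in\F_{q^m}^n$ whose monomials of degree $d-1$ form an $\F_q$-basis of $\F_{q^m}$ \cite[Theorem 1.1]{AGR}. In particular, its entries are $\F_q$-independent. Let $\ell=\sum_i\alpha_ix_i$ and $f_\xi=\Tr(\xi\ell^d)$ for $\xi\in\F_{q^m}$, where the trace is applied to the coefficients. For nonzero $\xi$ and nonzero $v\in\F_q^n$, we have $\partial_vf_\xi=d\Tr(\xi\ell(v)\ell^{d-1})\neq0$. So the $f_\xi$ form a code of dimension $m$ and minimum distance $n$. Its redundancy is $\binom{n+d-2}{d}=N$, which is optimal by Theorem~\ref{thm:bounds}.
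\end{proof}

For fixed $d$ and $r\to\infty$, Corollary~\ref{cor:asymp} leaves a factor of at most $2$ undetermined, and only when $r^{d-1}$ has order $n$.

\begin{question}
Is $c_{\F_q}(n,d,\rho)\sim D$ also when $r^{d-1}/n$ tends to a positive constant?
\end{question}

Two algorithmic problems also remain. Our only deterministic construction is for fixed $\rho$. Moreover, outside the settings of Theorems~\ref{thm:main} and~\ref{thm:fixed}, we correct all errors only at the price of the term $r^2n/2$ in Theorem~\ref{thm:decode}. For fixed $d$, this term is negligible when $r^{d-2}/n\to\infty$. In the other cases, at redundancy $D+O(r)$ we have only Remark~\ref{rem:average}.

\begin{question}
For fixed $d$ and all $\rho$, can codes of redundancy $O(D)$ be constructed, and decoded up to half the distance, in deterministic polynomial time?
\end{question}

\end{document}
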